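\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\DX}{\vec{\chi}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Dichromatic number, chromatic number\\ and fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dichromatic number of a graph is the least $k$ such that, under every orientation of its edges, the vertices can be covered by $k$ acyclic sets. Erd\H{o}s and Neumann-Lara conjectured that it tends to infinity with the chromatic number. Mohar and Wu proved the fractional analogue: fractional chromatic number $t$ forces fractional dichromatic number at least $(1-o(1))\,t/(8\log_2 t)$. We strengthen their theorem in two ways. First, we raise the bound to $t/(2\log_2t+10)$, which is asymptotically optimal for random orientations. Second, we pass to the ordinary chromatic number: every $t$-chromatic graph on $n$ vertices has dichromatic number $\Omega(t/(\log t+\log\log n))$. This is the optimal order whenever $n\le 2^{t^{O(1)}}$, and it shows that counterexamples to the conjecture, which remains open, must have doubly exponential size. Both bounds also apply to random subgraphs, and the second answers a question of Bukh for $n\le 2^{t^{O(1)}}$.
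\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and $\log$ denotes the logarithm to base~2. A vertex-set of a digraph $D$ is \emph{acyclic} if it spans no directed cycle. The \emph{chromatic number} $\chi(D)$ is the least number of acyclic sets that cover $V(D)$. For an undirected graph $G$, the largest value of $\chi(D)$ over the orientations $D$ of $G$ is the \emph{dichromatic number} $\DX(G)$ \cite{ENL,NL82}. Independent sets are acyclic, so $\DX(G)\le\chi(G)$. The following conjecture from 1979 asks for a converse.

\begin{conj}[Erd\H{o}s and Neumann-Lara \cite{ENL}]
\label{conj:ENL}
Graphs of bounded dichromatic number have bounded chromatic number.
\end{conj}

It is not known even whether $\DX(G)\le2$ implies a bound on $\chi(G)$.

The \emph{fractional chromatic number} $\chi_f(G)$ is the least total weight that can be placed on the independent sets of $G$ so that each vertex lies in sets of total weight at least~1. By linear programming duality, it is also the largest value of $w(V(G))$ over the weightings $w:V(G)\to[0,\infty)$ in which every independent set has weight at most~1. Here $w(A)=\sum_{v\in A}w(v)$. Using acyclic sets in place of independent sets defines $\chi_f(D)$ for a digraph $D$, and maximizing over the orientations of $G$ defines $\DX_f(G)$. Mohar and Wu established the fractional form of Conjecture~\ref{conj:ENL}.

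\begin{thm}[Mohar and Wu \cite{MW}]
\label{thm:MW}
Every graph $G$ with $\chi_f(G)\ge t\ge1$ satisfies $\DX_f(G)\ge t/(4\log(2\ee t^2))$.
\end{thm}

Our first result gains a factor of $4-o(1)$. In a \emph{random orientation}, the edges are directed independently, each direction having probability $1/2$.

\begin{thm}
\label{thm:frac}
If\/ $\chi_f(G)\ge t\ge1$, then
$$\DX_f(G)\ge\frac{t}{2\log t+10}.$$
Moreover, a random orientation $D$ of\/ $G$ has $\chi_f(D)$ at least this large with probability at least $9/10$.
\end{thm}

Our main result dispenses with the fractional hypothesis, at the price of a doubly logarithmic term.

\begin{thm}
\label{thm:main}
There is an absolute constant $C$ such that every graph $G$ with $n\ge4$ vertices and $\chi(G)=t$ satisfies
$$\DX(G)\ge\frac{t}{C(\log t+\log\log n)}.$$
Moreover, a random orientation $D$ of\/ $G$ has $\chi(D)$ at least this large with probability at least $9/10$.
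\end{thm}

Theorem~\ref{thm:frac} is proved in Section~\ref{sect:cores} and Theorem~\ref{thm:main} in Section~\ref{sect:small}.

It is known that $\DX(K_t)\le(1+o(1))\,t/\log t$ (see \cite{ENL,HP}). Hence the order $t/\log t$, which Theorem~\ref{thm:main} gives for all graphs with $n\le2^{t^{O(1)}}$, cannot be improved. The theorem also verifies Conjecture~\ref{conj:ENL} in every class of graphs with $n\le2^{2^{o(t)}}$. It does not settle the conjecture in general.

Let $G_{1/2}$ be the random subgraph of $G$ that keeps each edge independently with probability $1/2$. If we fix an ordering of $V(G)$, then the edges directed backwards in a random orientation $D$ form a graph distributed as $G_{1/2}$. The independent sets of this graph are acyclic in $D$, so we obtain the following.

\begin{cor}
\label{cor:random}
The lower bound of Theorem~\ref{thm:frac} holds for $\chi_f(G_{1/2})$, and that of Theorem~\ref{thm:main} holds for $\chi(G_{1/2})$, each with probability at least $9/10$.
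\end{cor}

For $G=K_t$, Bollob\'as \cite{Bo} proved that $\chi(G_{1/2})=(1+o(1))\,t/(2\log t)$ with high probability. So the constant 2 in Theorem~\ref{thm:frac} is optimal for random orientations and for random subgraphs. To lower it by some other choice of orientation, one would have to improve the constant in the bound $2\log m+1$ of Erd\H{o}s and Moser \cite{EM} for transitive subtournaments, which to our knowledge has never been done. Indeed, if all tournaments of large order $m$ contain a transitive subtournament of order $c\log m$, then removing these one after another gives $\DX_f(K_t)\le\DX(K_t)\le(1+o(1))\,t/(c\log t)$.

In Section~\ref{sect:zigzag} we turn to graphs whose chromatic number is forced by the Borsuk--Ulam theorem. For these we obtain the order $t/\log t$ with no restriction on the number of vertices.

\subsection*{Previous work}

The dichromatic number goes back to Erd\H{o}s and Neumann-Lara \cite{ENL,NL82}. Besides Theorem~\ref{thm:MW}, Mohar and Wu \cite{MW} verified Conjecture~\ref{conj:ENL} for Kneser graphs. Harutyunyan and Puig i Surroca \cite{HP} sharpened that result and treated Borsuk graphs. We know of no earlier improvement of Theorem~\ref{thm:MW}.

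Bukh asked whether $\EE\,\chi(G_{1/2})=\Omega(t/\log t)$ for every $t$-chromatic graph $G$. According to \cite{BKN}, the general lower bounds known are $\sqrt t$ and $\Omega(t/\log n)$. The latter comes from an argument of Alon, Krivelevich and Sudakov \cite{AKS}. That argument adapts to orientations and gives $\DX(G)=\Omega(t/\log n)$, the best earlier bound of this type that we are aware of. For $\chi_f(G)=t$, Mohar and Wu \cite{MW2} showed that $\chi_f(G_{1/2})\ge t/(4\log t+O(1))$ with constant probability.

Our proofs retain a central idea of \cite{MW}: order the vertices by weight, and take a union bound only over sets that fill a large part of an initial segment. For Theorem~\ref{thm:main} we must handle many weightings at once, which we do with a theorem of Talagrand \cite{Ta94}. The other external tool is the Kahn--Kalai conjecture, proved by Park and Pham \cite{PP}. We apply it to a random set and its complement, as is done in work on sunflowers \cite{ALWZ}.

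\section{Cores and closing vertices}
\label{sect:cores}

Let $H$ be a graph and $d$ a positive integer. For $S\subseteq V(H)$, we write $e(S)$ for the number of edges of $H[S]$, and by the degrees of $S$ we mean those of $H[S]$. The \emph{$d$-core} of a set $U\subseteq V(H)$ is its largest subset in which all degrees are at least $d$. Enlarging $U$ can only enlarge its $d$-core. We call $U$ \emph{$d$-thin} if its $d$-core is empty. A $d$-thin set can be ordered so that each vertex has at most $d-1$ earlier neighbors. It is therefore a union of $d$ independent sets, and each of its subsets $S$ satisfies $e(S)\le(d-1)|S|$.

Now fix an ordering of $V(H)$. A vertex $v$ is \emph{$d$-closing} if it belongs to the $d$-core of the initial segment that ends with $v$. Let $R$ be the set of $d$-closing vertices.

\begin{clm}
\label{clm:thin}
The set $V(H)\setminus R$ is $d$-thin. For each initial segment $U$, the set $R\cap U$ lies in the $d$-core of\/ $U$.
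\end{clm}

\begin{proof}
The last vertex of any nonempty set of minimum degree at least $d$ is $d$-closing. This gives the first statement, and the second follows from the monotonicity of cores.
\end{proof}

\begin{clm}
\label{clm:count}
If $S$ is the $d$-core of an initial segment $U$, then
$$(d+2)\,|R\cap U|\le 2e(S)-(d-2)|S|.$$
\end{clm}

\begin{proof}
Add the vertices of $U$ one at a time, and follow the value of the right-hand side for the current core. It starts at 0, and the core changes only when a $d$-closing vertex is added. Suppose that $j\ge1$ vertices then enter the core. Each has degree at least $d$ in the new core, so the core gains at least $\max\{dj-\binom j2,\,dj/2\}$ edges. The right-hand side thus grows by at least $\max\{j(d-j+3),\,2j\}$. The first term is at least $d+2$ for $1\le j\le d$, and the second is at least $d+2$ for $j>d$.
\end{proof}

We will compute weights from the identity
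\begin{equation}
\label{eq:layer}
w(X)=\int_0^\infty|\{v\in X:w(v)>x\}|\,dx.
\end{equation}
Put $\psi(a)=(a+1)2^{-a/2}$. On $[0,\infty)$ this function first increases and then decreases, and it is decreasing for $a\ge2$.

Let $v_1,\dots,v_n$ be an ordering of $V=V(G)$, and let $V_m=\{v_1,\dots,v_m\}$. We call an orientation of $G$ \emph{good} for this ordering if, for every $m$, each nonempty acyclic set $S\subseteq V_m$ with average degree $a$ satisfies $|S|\le6m\,\psi(a)$. Theorem~\ref{thm:frac} rests on the next two lemmas.

\begin{lem}
\label{lem:good}
For any fixed ordering, a random orientation is good with probability at least $9/10$.
\end{lem}

\begin{lem}
\label{lem:light}
Let $w$ be a non-negative weighting of\/ $V$ with $w(V)=t\ge1$ in which every independent set has weight at most\/ $1$. Order $V$ by non-increasing weight. Then, in a good orientation, every acyclic set has weight less than $2\log t+10$.
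\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The function $t/(2\log t+10)$ increases for $t\ge1$, so we may take $t=\chi_f(G)$. Duality provides a weighting $w$ as in Lemma~\ref{lem:light}. By Lemma~\ref{lem:good}, a random orientation $D$ is good with probability at least $9/10$. In that case every acyclic set has weight at most 1 under $w/(2\log t+10)$, and so $\chi_f(D)\ge t/(2\log t+10)$.
\end{proof}

We begin with the deterministic lemma.

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $A$ be acyclic and let $d=\lceil2\log t\rceil+6$. Let $R$ be the set of $d$-closing vertices of $G[A]$ in the inherited ordering. By Claim~\ref{clm:thin}, the set $A\setminus R$ is a union of $d$ independent sets, so $w(A\setminus R)\le d<2\log t+7$.

It remains to show that $w(R)\le3$. Take any $m$ with $R\cap V_m\ne\emptyset$, and let $S$ be the $d$-core of $A\cap V_m$. Write the average degree of $S$ as $d-2+2y$, where $y\ge1$. Claim~\ref{clm:count} and the goodness of the orientation give
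$$(d+2)\,|R\cap V_m|\le2y|S|\le24m\,2^{-d/2}\cdot y(d-1+2y)2^{-y}.$$
For $y\ge1$ we have $y2^{-y}\le1$ and $y(2y-1)2^{-y}\le2$, so $y(d-1+2y)2^{-y}\le d+2$. Hence
$$|R\cap V_m|\le24m\,2^{-d/2}\le 3m/t.$$
Every set $\{v:w(v)>x\}$ is an initial segment, and (\ref{eq:layer}) now yields $w(R)\le3w(V)/t=3$.
\end{proof}

For Lemma~\ref{lem:good}, and again in the next section, we need an estimate from \cite{MW}. We include its short proof.

\begin{fact}
\label{fact:acyclic}
A set of $s$ vertices with average degree $a$ is acyclic in a random orientation with probability at most $\psi(a)^s$.
\end{fact}

\begin{proof}
If two distinct orientations have the same out-degrees, then the edges on which they differ form a nonempty subdigraph in which each in-degree equals the out-degree. This subdigraph contains a directed cycle. Thus an acyclic orientation is determined by its out-degrees. By the inequality of arithmetic and geometric means, at most $\prod_v(\deg(v)+1)\le(a+1)^s$ of the $2^{as/2}$ orientations are acyclic.
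\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Suppose that $S\subseteq V_m$ has $s$ vertices and average degree $a$, and that $s>6m\,\psi(a)$. Since $s\le m$, we have $\psi(a)<1/6$. As $\psi\ge13/64$ on $[0,12]$, it follows that $a>12$ and $s\ge14$.

For each $s$ there are fewer than $s^2/2$ possible values of $a$. Given $s$ and $a$, the set $S$ lies among the first $s/(6\psi(a))$ vertices. The inequality $\binom Ns\le(\ee N/s)^s$ leaves at most $(\ee/(6\psi(a)))^s$ candidates for $S$. By Fact~\ref{fact:acyclic}, the orientation fails to be good with probability at most
$$\sum_{s\ge14}\frac{s^2}{2}\Bigl(\frac{\ee}{6}\Bigr)^s<\sum_{s\ge14}s^2\,2^{-s-1}=\frac{227}{2^{14}}<\frac1{10}.\qedhere$$
\end{proof}

\section{Small families and transversals}
\label{sect:small}

A graph of large chromatic number may have bounded fractional chromatic number, so no single weighting can serve in the proof of Theorem~\ref{thm:main}. We use a family of vertex-sets instead. A family $\cG$ of subsets of $V$ is \emph{$q$-small} if
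$$\sum_{Z\in\cG}q^{|Z|}\le\tfrac12.$$
In particular, such a family does not contain the empty set. A \emph{transversal} of $\cG$ is a set that meets all of its members.

We will use two published theorems. The first is the Kahn--Kalai conjecture, with the size of the largest minimal member bounded by $n$.

\begin{thm}[Park and Pham \cite{PP}]
\label{thm:PP}
There is an absolute constant $K\ge1$ with the following property. Let $|V|=n\ge2$, and let $\cF$ be a family of subsets of\/ $V$, closed under taking supersets, with $V\in\cF$ and $\emptyset\notin\cF$. Let $0<p<1$, and suppose that the random set containing each element independently with probability $p$ belongs to $\cF$ with probability at most $1/2$. Then there is a $(p/(K\log n))$-small family $\cG$ such that every member of $\cF$ contains a member of\/ $\cG$.
\end{thm}

The second is the bound on the functional $\gamma_1(T,\ell_\infty)$ in Talagrand's description of exponential processes. Let $g=(g_v)_{v\in V}$ have independent coordinates with density $\frac12\ee^{-|x|}$.

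\begin{thm}[Talagrand \cite{Ta94}; see {\cite[Theorem 5.2.7]{Ta05}}]
\label{thm:Ta}
There is an absolute constant $L$ with the following property. Every finite nonempty set $T\subset\RR^V$ has partitions $\cA_0=\{T\},\cA_1,\cA_2,\dots$, each refining the previous one, such that $|\cA_j|\le2^{2^j}$ and
$$\sum_{j\ge0}2^j\Delta_j(w)\le L\,\EE\max_{u\in T}\langle u,g\rangle\qquad\text{for every }w\in T.$$
Here $\Delta_j(w)$ is the $\ell_\infty$-diameter of the cell of $\cA_j$ that contains $w$.
\end{thm}

Theorem~\ref{thm:main} is a consequence of the following two lemmas. The second makes no reference to the number of vertices.

\begin{lem}
\label{lem:family}
Let $G$ have $n\ge2$ vertices and chromatic number $t$, and let $q=1/(2K\log n)$. There is a $q$-small family of vertex-sets such that each of its transversals $Y$ satisfies $\chi(G[Y])\ge t/2$.
\end{lem}

\begin{lem}
\label{lem:transversal}
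There is an absolute constant $C_1$ with the following property. Let $k$ be a positive integer, let $0<q\le1/2$, and put $d=\lceil C_1\log(k/q)\rceil$. Suppose that $\cG$ is a $q$-small family of vertex-sets of\/ $G$, and that each of its transversals $Y$ satisfies $\chi(G[Y])>4dk$. Then a random orientation $D$ of\/ $G$ has $\chi(D)>k$ with probability at least $9/10$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ and the family from Lemma~\ref{lem:family}, and let $\lambda=\log t+\log\log n\ge1$. There is an absolute constant $C_2\ge1$ such that $\lceil C_1\log(k/q)\rceil\le C_2\lambda$ whenever $1\le k\le t$. Set $k=\lfloor t/(9C_2\lambda)\rfloor$. If $k\ge1$, then $4dk\le4t/9<t/2$, and Lemma~\ref{lem:transversal} gives $\chi(D)>k$ with probability at least $9/10$. If $k=0$, then $\chi(D)>k$ always holds. Since $k+1>t/(9C_2\lambda)$, the theorem follows with $C=9C_2$.
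\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Let $\cF=\{X\subseteq V:\chi(G-X)<t/2\}$. This family is closed under taking supersets, and it contains $V$ but not $\emptyset$. Since $t\le\chi(G-X)+\chi(G[X])$, it never contains both a set and its complement. Hence a uniformly random subset of $V$ lies in $\cF$ with probability at most $1/2$. Let $\cG$ be the family given by Theorem~\ref{thm:PP} with $p=1/2$. If $Y$ is a transversal of $\cG$, then $V\setminus Y$ contains no member of $\cG$. So $V\setminus Y\notin\cF$, which means that $\chi(G[Y])\ge t/2$.
\end{proof}

The remainder of the section proves Lemma~\ref{lem:transversal}, and we keep its notation and hypotheses throughout. The family $\cG$ is nonempty, since otherwise $\emptyset$ would be a transversal. Let $W\subset\RR^V$ be the convex hull of the vectors $\mathbf 1_Z/|Z|$ with $Z\in\cG$. Each $w\in W$ is a non-negative weighting with $w(V)=1$.

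Let $\cP$ be a partition of $V$ into at most $k$ parts. We denote by $G_\cP$ the spanning subgraph of $G$ formed by the edges with both ends in the same part. Our first step assigns a weighting to each such partition. No orientation is involved yet.

\begin{clm}
\label{clm:minimax}
For each $\cP$ there is $w_\cP\in W$ such that every $d$-thin set of\/ $G_\cP$ has weight less than $3/4$.
\end{clm}

\begin{proof}
Suppose not. Consider the zero-sum game in which one player picks a $d$-thin set $S$ of $G_\cP$, the other picks $Z\in\cG$, and the first receives $|S\cap Z|/|Z|$. By the minimax theorem, there is a random $d$-thin set $S$ with $\EE|S\cap Z|\ge\frac34|Z|$ for every $Z\in\cG$. Consequently
$$Y=\{v\in V:\Pr(v\in S)\ge3/4\}$$
is a transversal of $\cG$.

Let $Y'\subseteq Y$, and count edges in $G_\cP$. Each edge inside $Y'$ has both ends in $S$ with probability at least $1/2$. Therefore
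$$e(Y')\le2\,\EE\,e(S\cap Y')\le2(d-1)|Y'|.$$
So every nonempty subgraph of $G_\cP[Y]$ has a vertex of degree at most $4(d-1)$, and $\chi(G_\cP[Y])\le4d$. Giving each part of $\cP$ its own $4d$ colors, we get $\chi(G[Y])\le4dk$. This contradicts the hypothesis on $\cG$.
\end{proof}

Let $T$ be the finite set consisting of the zero vector and all the vectors $w_\cP$. It may be very large, but the smallness of $\cG$ allows us to approximate its elements efficiently. Take the partitions $\cA_j$ of $T$ from Theorem~\ref{thm:Ta}.

\begin{clm}
\label{clm:chain}
Every $w\in T$ satisfies $\sum_{j\ge0}2^j\Delta_j(w)\le3L\log(1/q)$.
\end{clm}

\begin{proof}
Let $M=\max_{Z\in\cG}|Z|^{-1}\sum_{v\in Z}g_v$ and $b=2\ln(4/(3q))$. We have $\EE\,\ee^{g_v/2}=4/3$. For $y\ge0$, Markov's inequality and the union bound give
$$\Pr(M>b+y)\le\sum_{Z\in\cG}\Bigl(\tfrac43\,\ee^{-(b+y)/2}\Bigr)^{|Z|}=\sum_{Z\in\cG}\bigl(q\,\ee^{-y/2}\bigr)^{|Z|}\le\tfrac12\,\ee^{-y/2}.$$
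Since $T\subseteq W\cup\{0\}$, it follows that
$$\EE\max_{u\in T}\langle u,g\rangle\le\EE\max\{M,0\}\le b+1\le3\log(1/q),$$
where the last step uses $q\le1/2$. Now apply Theorem~\ref{thm:Ta}.
\end{proof}

For each cell $A$ of each $\cA_j$, choose a vector $u_A\in A$. Fix an ordering of $V$ by non-increasing values of $u_A$, and call it the \emph{$A$-ordering}. Given an orientation of $G$, we say that a set $S\subseteq V$ is \emph{exceptional} if it satisfies both of the following conditions:

\smallskip
(i) $S$ has a partition into at most $k$ acyclic sets, each of minimum degree at least $d$ in $G$;

(ii) for some $j\ge1$ and some $A\in\cA_j$, we have $|S|\ge2^{j+4}/d$, and $S$ lies among the first $100|S|$ vertices of the $A$-ordering.

\begin{clm}
\label{clm:exceptional}
If $C_1$ is large enough, then a random orientation has no exceptional set with probability at least $9/10$.
\end{clm}

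\begin{proof}
Since $d\ge C_1\log(2k)$, a large $C_1$ ensures that $d\ge4$ and $100\,\ee k\,\psi(d)\le2^{-d/4}$. Fix $j$, a cell $A\in\cA_j$, and a size $s$. At most $(100\ee)^s$ sets of size $s$ lie among the first $100s$ vertices of the $A$-ordering, and each has at most $k^s$ partitions into at most $k$ parts. Distinct parts span disjoint sets of edges. So if every part has minimum degree at least $d$, then by Fact~\ref{fact:acyclic} all parts are acyclic with probability at most $\psi(d)^s$. An exceptional set therefore exists with probability at most
$$\sum_{j\ge1}2^{2^j}\sum_{s\ge2^{j+4}/d}2^{-ds/4}\le\sum_{j\ge1}2^{2^j}\cdot2\cdot2^{-4\cdot2^j}=2\sum_{j\ge1}2^{-3\cdot2^j}<\frac1{10}.\qedhere$$
\end{proof}

We can now put the three claims together.

\begin{proof}[Proof of Lemma~\ref{lem:transversal}]
Choose $C_1\ge1500L$ large enough for Claim~\ref{clm:exceptional}. It suffices to show that $\chi(D)>k$ for every orientation $D$ with no exceptional set. Assume, to the contrary, that $\cP$ is a partition of $V$ into at most $k$ sets that are acyclic in $D$. Write $w=w_\cP$ and $\Delta_j=\Delta_j(w)$. Order $V$ by non-increasing values of $w$, and let $R$ be the set of $d$-closing vertices of $G_\cP$. Claims~\ref{clm:thin} and~\ref{clm:minimax} imply that
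\begin{equation}
\label{eq:heavy}
w(R)>1/4.
\end{equation}

For $x>0$, let $U_x=\{v:w(v)>x\}$. As $0\in T$, we have $\Delta_0\ge\|w\|_\infty$, so $U_x$ is empty for $x\ge\Delta_0$. For $0<x<\Delta_0$, let $j=j(x)$ be the least index with $\Delta_j\le x/3$. This index exists by Claim~\ref{clm:chain}, and it satisfies $j\ge1$ and $x<3\Delta_{j-1}$. Let $A$ be the cell of $\cA_j$ containing $w$, and put $U'=\{v:u_A(v)>2x/3\}$. Then $U'$ is an initial segment of the $A$-ordering. Since $\|w-u_A\|_\infty\le x/3$, we have
$$U_x\subseteq U'\subseteq U_{x/3}.$$

Let $S$ be the $d$-core of $U_x$ in $G_\cP$. Its intersections with the parts of $\cP$ show that it satisfies (i). It is not exceptional and it lies in $U'$, so either $|S|<2^{j+4}/d$ or $100|S|<|U'|$. By Claim~\ref{clm:thin},
\begin{equation}
\label{eq:level}
|R\cap U_x|\le|S|\le\frac{|U_{x/3}|}{100}+\frac{2^{j(x)+4}}{d}.
\end{equation}

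We integrate (\ref{eq:level}) over $0<x<\Delta_0$. By (\ref{eq:layer}), the left-hand side contributes $w(R)$, and $\int_0^\infty|U_{x/3}|\,dx=3w(V)=3$. The values of $x$ with $j(x)=j$ lie in $(0,3\Delta_{j-1})$, so Claim~\ref{clm:chain} gives
$$\int_0^{\Delta_0}2^{j(x)}\,dx\le\sum_{j\ge1}3\Delta_{j-1}2^j\le18L\log(1/q).$$
As $d\ge1500L\log(1/q)$, we conclude that
$$w(R)\le\frac3{100}+\frac{288L\log(1/q)}{d}\le\frac3{100}+\frac{288}{1500}<\frac14.$$
This contradicts (\ref{eq:heavy}).
\end{proof}

The term $\log\log n$ in Theorem~\ref{thm:main} comes entirely from the factor $\log n$ in Theorem~\ref{thm:PP}. That factor is necessary for general increasing families. We have not been able to remove it for the particular families that arise in Lemma~\ref{lem:family}.

\section{Zig-zags and topologically chromatic graphs}
\label{sect:zigzag}

Theorems~\ref{thm:frac} and~\ref{thm:main} leave open the graphs that have both a small fractional chromatic number and a very large number of vertices. Many natural examples come from topology, and here we treat these.

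Following Simonyi and Tardos \cite{ST}, a graph $G$ is \emph{topologically $t$-chromatic} if its box complex $B_0(G)$ has $\mathbb Z_2$-coindex at least $t-1$. Kneser graphs, Schrijver graphs, and the graphs obtained from $K_2$ by iterating the generalized Mycielski construction all have this property with $t=\chi(G)$. We use the definition only through the following theorem.

\begin{thm}[Zig-zag theorem \cite{ST}]
\label{thm:zigzag}
Let $G$ be topologically $t$-chromatic, and let $c$ be a proper coloring of\/ $G$ by a linearly ordered set of colors. Then there are vertices $x_1,\dots,x_t$ with $c(x_1)<\dots<c(x_t)$ such that $x_i$ and $x_j$ are adjacent whenever $i-j$ is odd.
\end{thm}

Acyclic complete bipartite subgraphs were excluded in \cite{MW,HP} by a union bound inside $G$. We take the union bound over the colors of an optimal coloring instead. A similar device appears in Molloy's work on the adaptable chromatic number \cite{Mo}.

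\begin{thm}
\label{thm:top}
If\/ $G$ is topologically $t$-chromatic, where $t\ge2$, then
$$\DX(G)\ge\frac{t}{4\log\chi(G)+5}.$$
\end{thm}

\begin{proof}
Let $r=\chi(G)$ and $s=\lceil2\log r\rceil+2$. Consider a random orientation of $K_r$. An acyclic copy of $K_{s,s}$ is described by a sequence of $2s$ distinct vertices and a choice of $s$ positions for one side, with all $s^2$ edges between the sides directed forward. The expected number of such copies is thus less than $r^{2s}\,2^{2s}\,2^{-s^2}\le1$. Fix an orientation of $K_r$ in which every copy of $K_{s,s}$ contains a directed cycle.

Let $\varphi:V(G)\to V(K_r)$ be a proper coloring. Define an orientation $D$ of $G$ by directing each edge $uv$ in the same way as $\varphi(u)\varphi(v)$. Suppose that $A_1,\dots,A_k$ is a partition of $V(G)$ into sets that are acyclic in $D$. Give each $v\in A_i$ the color $(i,\varphi(v))$, order the colors lexicographically, and take $x_1,\dots,x_t$ from Theorem~\ref{thm:zigzag}.

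The terms of this sequence that lie in a given $A_i$ are consecutive, and $\varphi$ takes distinct values on them. Any $2s$ consecutive such terms would span a copy of $K_{s,s}$ oriented like its image in $K_r$, giving a directed cycle in $A_i$. Hence $t\le k(2s-1)\le k(4\log r+5)$.
\end{proof}

\begin{cor}
Conjecture~\ref{conj:ENL} holds for the graphs $G$ that are topologically $\chi(G)$-chromatic, and these satisfy $\DX(G)\ge\chi(G)/(4\log\chi(G)+5)$.
\end{cor}

\end{document}
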